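# A short proof of the Dall'Ara–Monguzzi estimate for averaged Bergman kernels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dall'Ara and Monguzzi bounded the weighted, averaged Bergman kernel of a reflection group in $U(2)$ by the corresponding kernels of two normal subgroups. We prove their theorem, under weaker hypotheses, by a case distinction in one variable and one application of the maximum principle. A similar argument shows that the Bergman projection of every quotient of the unit ball by a finite reflection group, in every dimension, is $L^p$-bounded for $1<p<\infty$.

## 1. Introduction

### Notation

Let $G\subset U(n)$ be a finite group generated by reflections. Let $\mathcal R_G$ be its set of reflecting hyperplanes, which we call *mirrors*. For a mirror $Y$, choose a unit normal $e_Y$ and put $\ell_Y(z)=\langle z,e_Y\rangle$. The subgroup $G_Y$ fixing $Y$ pointwise is cyclic, of order $m_Y$. Set
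$$J_G=\prod_{Y\in\mathcal R_G}\ell_Y^{\,m_Y-1}.$$
For $\mathcal S\subset\mathcal R_G$, let $G_{\mathcal S}$ be the subgroup generated by the $G_Y$ with $Y\in\mathcal S$.

Let $E\subset\mathbb C^n$ be a bounded $G$-invariant domain with Bergman kernel $K$. For $1<p<\infty$, define
$$K_G(z,w)=\frac1{|G|}\sum_{g\in G}\overline{\det g}\;K(z,gw),\qquad
K_{G,p}(z,w)=|J_G(z)|^{\frac2p-1}K_G(z,w)\,|J_G(w)|^{1-\frac2p}.$$
Where the last formula contains a negative power of zero, $K_{G,p}$ is given the value $0$. This is its limiting value, by Lemma 1 below, because the exponent exceeds $-1$. The kernel $K_{G,p}$ governs the $L^p$-boundedness of the Bergman projection of the quotient domain $E/G$.

### Previous results

The main theorem of [DM] is the following (Theorem 1.12 in the arXiv version).

**Theorem (Dall'Ara–Monguzzi).** *Let $n=2$ and $0\in E$. Assume:*

* **(G)** *$E$ is "good": for each mirror $Y$, the set $Y\cap E$ is connected and its boundary in $Y$ is $Y\cap bE$.*
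* **(i)** *$K(z,\bar w)$ continues analytically past every boundary point $(a,\bar b)$ of $\widetilde E=\{(z,\bar w):z,w\in E\}$ with $a\ne b$.*
* **(ii)** *$\mathcal R_G$ is the disjoint union of $G$-invariant sets $\mathcal S_1,\mathcal S_2$, and the groups $G_j=G_{\mathcal S_j}$ satisfy $\mathcal R_{G_j}=\mathcal S_j$.*

*Then for each $p\in(1,\infty)$ there is a constant $C$ such that, for all $z,w\in E$,*
$$|K_{G,p}(z,w)|\le \frac{C}{|G|}\sum_{g\in G}\Big(|K_{G_1,p}(gz,w)|+|K_{G_2,p}(gz,w)|+1\Big).\tag{1}$$

The proof in [DM, §§4–7] is the only one I know. It has three parts:

1. A Division Lemma, resting on three auxiliary propositions, divides $K_G$ by $J_G$ in both variables and continues the quotient past the boundary of $\widetilde E$.
2. A Normal Subgroup Lemma compares $K_{G,p}$ with $K_{G_j,p}$ when both $z$ and $w$ are far from the mirrors outside $\mathcal S_j$.
3. A Covering Lemma shows that the three regions so treated exhaust $E\times E$.

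By iterating (1) and computing a base case, [DM] obtains $L^p$-boundedness, $1<p<\infty$, for the quotients of the ball in $\mathbb C^2$ by the groups $G(2^k,2^k,2)$. Chakrabarti and Monguzzi [CM] extended this application to all finite reflection groups in $U(2)$. They decompose the product of two balls into regions and use a power series computation for cyclic groups. Their argument needs $n=2$, as they explain.

### What is new

**Theorem A.** *Let $n=2$ and $0\in E$. Assume* (ii) *and*

* **(H)** *$K$ is bounded on $B\times E$ for some ball $B\subset E$ centred at $0$.*

*Then* (1) *holds for all $z,w\in E$ and $1<p<\infty$, with $C$ independent of $p$.*

Theorem A contains the theorem of [DM], because (i) implies (H). Indeed, take $\overline B\subset E$. If $a\in\overline B$ and $b\in\overline E$, then either $(a,\bar b)\in\widetilde E$, or $b\in bE$ and hence $a\neq b$. So $K$ is bounded near each point of the compact set $\overline B\times\overline E$.

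Condition (G) is not needed. Also, (H) is strictly weaker than (i), as the bidisc shows.

The simplification comes from one observation. The weight in $K_{G,p}$ is a ratio, and *only its denominator needs a lower bound*. So there is no need to decompose $E\times E$, or to locate the boundary singularities of $K$. We only ask whether the variable in the denominator is near the origin. The covering lemma, the division in two variables and the continuation of the quotient past the boundary all disappear.

From [DM] we keep three elementary ingredients: averaging over a subgroup, the divisibility of skew functions, and the fact that two mirrors in $\mathbb C^2$ meet only at $0$. Section 2 is the complete proof. It uses no result of [DM] and no invariant theory.

The later sections are supplements. Section 3 shows that the condition $\mathcal R_{G_j}=\mathcal S_j$ in (ii) is automatic. Section 4 gives a direct proof of the application in [DM] and of the theorem of [CM], valid in every dimension. To my knowledge that result is new for $n\ge3$.

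## 2. Proof of Theorem A

Write $J=J_G$. Call a function $f$ *skew* if $f(gz)=(\det g)^{-1}f(z)$ for all $g\in G$. Since $K(gz,gw)=K(z,w)$, we have
$$K_G(z,w)=\frac1{|G|}\sum_{g\in G}\det g\;K(gz,w).$$
Hence $K_G(\cdot,w)$ is skew, and $K_G(w,z)=\overline{K_G(z,w)}$. Inserting the same formula for a subgroup $H\subset G$ and reindexing gives
$$K_G(z,w)=\frac1{|G|}\sum_{g\in G}\det g\;K_H(gz,w).\tag{2}$$

The following lemma holds in any dimension. It is classical for polynomials [LT, Lemma 9.10].

**Lemma 1.** *If $f$ is holomorphic and skew on a $G$-invariant open set $\Omega$, then $f/J$ extends holomorphically to $\Omega$.*

*Proof.* Fix a mirror $Y$ and take unitary coordinates with $\ell_Y=z_1$. With $\theta=e^{2\pi i/m_Y}$, skewness gives $f(\theta z_1,z')=\theta^{-1}f(z_1,z')$. In the expansion $f=\sum_k a_k(z')z_1^k$ at a point of $Y\cap\Omega$, this forces $a_k=0$ for $k<m_Y-1$.

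So $f/J$ is holomorphic near every point that lies on at most one mirror. The other points lie in finitely many subspaces of codimension two (just the origin if $n=2$). They are removable by Hartogs' theorem. ∎

**Proof of Theorem A.** Put $J_j=J_{G_j}$. By (ii), and because $G_Y\subset G_j$ for $Y\in\mathcal S_j$,
$$J_j=\prod_{Y\in\mathcal S_j}\ell_Y^{\,m_Y-1},\qquad J=J_1J_2 .$$
Each $g\in G$ permutes $\mathcal S_j$ and preserves the numbers $m_Y$, so $|J_j(gz)|=|J_j(z)|$. Let $M\ge1$ bound $|J|$, $|J_1|$ and $|J_2|$ on $E$.

Let $s=|\frac2p-1|\in[0,1)$. Put $(x,y)=(z,w)$ if $p\ge2$, and $(x,y)=(w,z)$ if $p<2$. If $J(x)=0$, the left side of (1) vanishes. Otherwise
$$|K_{G,p}(z,w)|=\Big|\frac{J(y)}{J(x)}\Big|^{s}\,|K_G(x,y)|.\tag{3}$$

*Case 1: $x$ is near the origin.* By (H), there are $r,A>0$ such that $B=\{|x|<2r\}\subset E$ and $|K_G|\le A$ on $B\times E$. Choose $v$ with $|v|=r$ and $J(v)\ne0$. Since $J$ is homogeneous, it has no zero on the circle $\{tv:|t|=1\}$. So there are $\varepsilon\in(0,r)$ and $\eta>0$ such that
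$$|J(x+tv)|\ge \eta\qquad\text{for } |x|<\varepsilon,\ |t|=1.$$

Suppose $|x|<\varepsilon$. By Lemma 1, the function $t\mapsto \big(K_G(\cdot,y)/J\big)(x+tv)$ is holomorphic near the closed unit disc. Its modulus is at most $A/\eta$ on the unit circle, hence also at $t=0$. Thus $|K_G(x,y)|\le (A/\eta)|J(x)|$, and (3) gives
$$|K_{G,p}(z,w)|\le\frac A\eta\,|J(x)|^{1-s}|J(y)|^{s}\le\frac{AM}{\eta}.$$

*Case 2: $|x|\ge\varepsilon$.* Distinct mirrors in $\mathbb C^2$ meet only at $0$. So $J_1$ and $J_2$ have no common zero on the compact set $\overline E\cap\{|x|\ge\varepsilon\}$, and $\max(|J_1|,|J_2|)\ge c$ there for some $c\in(0,1]$.

Say $|J_2(x)|\ge c$; the other case is symmetric. Then $|J_2(y)/J_2(x)|^s\le M/c$. By (3), then (2) with $H=G_1$ and the invariance of $|J_1|$,
$$|K_{G,p}(z,w)|\le\frac Mc\,\Big|\frac{J_1(y)}{J_1(x)}\Big|^{s}|K_G(z,w)|\le\frac{M}{c\,|G|}\sum_{g\in G}|K_{G_1,p}(gz,w)|.$$

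So (1) holds with $C=\max(AM/\eta,\,M/c)$, which does not depend on $p$. ∎

## 3. The condition on the subgroups is automatic

Remark 1.15 of [DM] leaves open whether $\mathcal R_{G_j}=\mathcal S_j$ follows from the rest of (ii). It does, by a standard computation with relative invariants (compare [St]).

**Proposition 2.** *In any dimension, if $\mathcal S\subset\mathcal R_G$ is $G$-invariant, then $\mathcal R_{G_{\mathcal S}}=\mathcal S$.*

*Proof.* Let $Q=\prod_{Y\in\mathcal R_G\setminus\mathcal S}\ell_Y$. The group permutes these factors up to scalars, so $Q\circ g=\chi(g)Q$ for a character $\chi$ of $G$. Let $\rho\in G$ be a reflection with mirror $Y$, and pick $a\in Y$ on no other mirror.

If $Y\in\mathcal S$, then $Q(\rho a)=Q(a)\ne0$, so $\chi(\rho)=1$.

If $Y\notin\mathcal S$, write $Q=\ell_YQ_1$ with $Q_1(a)\ne0$. Since $\ell_Y\circ\rho=(\det\rho)\ell_Y$, we get $(\det\rho)\,Q_1\circ\rho=\chi(\rho)Q_1$. Evaluating at $a$ gives $\chi(\rho)=\det\rho\ne1$.

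Hence $G_{\mathcal S}\subset\ker\chi$, and $\ker\chi$ contains no reflection whose mirror lies outside $\mathcal S$. The inclusion $\mathcal S\subset\mathcal R_{G_{\mathcal S}}$ is clear. ∎

## 4. The ball, in every dimension

Now let $E=\mathbb B$ be the unit ball of $\mathbb C^n$, so that $K(z,w)=c_n(1-\langle z,w\rangle)^{-n-1}$. Here no subgroups are needed. We use the disc argument of Case 1, with the disc pointing from $z$ towards the nearest point of the orbit of $w$.

**Theorem B.** *Let $G\subset U(n)$ be any finite reflection group, and let $N=\deg J_G$. For all $1<p<\infty$ and $z,w\in\mathbb B$,*
$$|K_{G,p}(z,w)|\le 2^{n+1}11^N\max_{g\in G}|K(gz,w)|.$$

For $n=2$, with an unspecified constant, this is the main theorem of [CM].

*Proof.* Put $L(z,w)=\max_g|K(gz,w)|=\max_g|K(z,gw)|$. This function is symmetric in $z,w$, and $|K_G|\le L$. It suffices to prove
$$|J(w)|\,|K_G(z,w)|\le 2^{n+1}11^N\,|J(z)|\,L(z,w)\qquad(z,w\in\mathbb B).\tag{4}$$
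Indeed, (3), which holds in any dimension, then gives
$$|K_{G,p}(z,w)|=\Big|\frac{J(y)K_G(x,y)}{J(x)}\Big|^s|K_G(x,y)|^{1-s}\le 2^{n+1}11^NL(z,w).$$

*The disc.* Neither side of (4) changes when $w$ is replaced by $gw$. So we may assume that
$$|1-\langle z,w\rangle|\le|1-\langle z,u\rangle|\qquad\text{for all }u\in Gw.$$
The function $d(a,b)=|1-\langle a,b\rangle|^{1/2}$ satisfies the triangle inequality on $\overline{\mathbb B}$ [R1, Proposition 5.1.2]. For $u\in Gw$ we therefore have $d(w,u)\le d(w,z)+d(z,u)\le2d(z,u)$, and so
$$|\langle w-z,u\rangle|\le|1-\langle w,u\rangle|+|1-\langle z,u\rangle|\le5\,|1-\langle z,u\rangle|.$$
Put $z_t=z+t(w-z)/10$. For $|t|\le1$ and $u\in Gw$ it follows that
$$|1-\langle z_t,u\rangle|\ge\tfrac12|1-\langle z,u\rangle|\ge\tfrac12|1-\langle z,w\rangle|.$$

The rational function $f=K_G(\cdot,w)$ is holomorphic and skew on the $G$-invariant open set
$$\Omega=\{\xi\in\mathbb C^n:\langle \xi,u\rangle\ne1\text{ for all }u\in Gw\}.$$
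We have just shown that, for $|t|\le1$, we have $z_t\in\Omega$ and $|f(z_t)|\le2^{n+1}L(z,w)$. By Lemma 1, $h(t)=(f/J)(z_t)$ is holomorphic near the closed unit disc.

*The maximum principle.* We reflect zeros in the unit circle, as in the classical division lemma behind the Malgrange–Ehrenpreis theorem [R3, Chapter 8]. Write $J(z_t)=\prod_{k=1}^N(a_k+b_kt)$. Replace each factor that has $|b_k|>|a_k|$ by $\bar b_k+\bar a_kt$, and call the resulting polynomial $q$. Then $|q(t)|=|J(z_t)|$ for $|t|=1$. Since $z_{10}=w$,
$$|J(w)|=\prod_k|a_k+10b_k|\le11^N\prod_k\max(|a_k|,|b_k|)=11^N|q(0)|.$$
The maximum principle for $hq$ now gives
$$|J(w)|\,|h(0)|\le11^N\max_{|t|=1}|f(z_t)|\le2^{n+1}11^NL(z,w).$$
Multiplying by $|J(z)|$ gives (4). ∎

Let $\pi=(\pi_1,\dots,\pi_n)$ be an *orbit map* of $G$, meaning that its components are homogeneous generators of the algebra of $G$-invariant polynomials.

**Corollary C.** *The Bergman projection $P_D$ of $D=\pi(\mathbb B)$ is bounded in the $L^p$ norm if and only if $1<p<\infty$.*

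The passage from the kernel to $P_D$ follows [BCEM] and [DM], and the endpoint argument follows [DM]. We use three published facts.

* **(F1)** The map $\pi:\mathbb B\to D$ is a proper holomorphic map onto a bounded domain, and its fibres are the $G$-orbits [R2]. Its Jacobian determinant is a nonzero constant times $J$ [LT, Theorem 9.8]. Hence $J$ is skew, and $\int_D\phi=\kappa\int_{\mathbb B}(\phi\circ\pi)|J|^2$ for a constant $\kappa>0$.
* **(F2)** Bell's formula for proper maps [B, Theorem 1] gives $P_{\mathbb B}\big(J\cdot (u\circ\pi)\big)=J\cdot\big((P_Du)\circ\pi\big)$ for $u\in L^2(D)$.
* **(F3)** The operator $T$ with kernel $|K(z,w)|$ is bounded on $L^p(\mathbb B)$ for $1<p<\infty$ ([FR]; see [R1, §7.1]).

*Proof.* Let $1<p<\infty$ and $u\in L^2(D)\cap L^p(D)$. The function $v=J\cdot(u\circ\pi)$ is skew. Substituting $w\mapsto gw$ and averaging over $G$ therefore gives $P_{\mathbb B}v(z)=\int_{\mathbb B} K_G(z,w)v(w)\,dw$.

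Put $Uu=|J|^{2/p-1}J\cdot(u\circ\pi)$, so that $\|u\|_p^p=\kappa\|Uu\|_p^p$ by (F1). By (F2) and Theorem B, for almost every $z$,
$$|UP_Du(z)|=\Big|\int_{\mathbb B}K_{G,p}(z,w)\,Uu(w)\,dw\Big|\le2^{n+1}11^N\sum_{g\in G}\big(T|Uu|\big)(gz).$$
Now (F3) gives $\|P_Du\|_p\le C\|u\|_p$.

For the endpoints, note that by homogeneity $\pi_1(\mathbb B)$ is an open disc about $0$, say of radius $R$. The function $F(\zeta)=\log(1-\zeta_1/R)$ belongs to the Bergman space $A^2(D)$. It is unbounded, has bounded imaginary part, and vanishes at $0$.

The weight $|J|$ is invariant under the rotations $z\mapsto e^{i\theta}z$. Averaging over them and using the mean value property gives
$$\int_DhF=\kappa\int_{\mathbb B}\big((hF)\circ\pi\big)|J|^2=0\qquad\text{for all }h\in A^2(D).$$
So $P_D\overline F=0$, and $P_D$ maps the bounded function $F-\overline F$ to the unbounded function $F$. Thus the $L^\infty$ bound fails. The $L^1$ bound fails by duality, since $P_D$ is self-adjoint. ∎

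The choice $\pi(z)=(z_1^{2^k}+z_2^{2^k},\,z_1z_2)$ recovers the application in [DM, Theorem 1.16].
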